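# The lower algebraic K-theory of all 219 space groups, and non-vanishing of Nil groups in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $Wh(\Gamma)$, $\widetilde K_0(\mathbb Z\Gamma)$ and $K_{-1}(\mathbb Z\Gamma)$ for every three-dimensional crystallographic group, with no undetermined Nil terms. In every dimension, we characterize the crystallographic groups for which $Wh$ or $\widetilde K_0$ is finitely generated. We also prove the converse of Harmon's vanishing theorem and show that $NK_1(\mathbb ZD_4)$ has exponent exactly 4.

## 1. Introduction

We write $D_n$ for the dihedral group of order $2n$, and $X^{(\infty)}$ for a countably infinite direct sum of copies of $X$. Put
$$T_2=(\mathbb Z/2)^{(\infty)},\qquad T_4=(\mathbb Z/2)^{(\infty)}\oplus(\mathbb Z/4)^{(\infty)}.$$
Space groups and point groups are named and numbered as in [IT].

### Previous results

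Alves and Ontaneda [AO] expressed the Whitehead group of a three-dimensional crystallographic group in terms of its virtually cyclic subgroups. Farley and Ortiz [FO] extended this formula to $\widetilde K_0$ and $K_{-1}$ and evaluated it for the 73 split groups. They left open the other 146 groups, and their answers contain the undetermined groups $NK_1(\mathbb ZD_4)$ and $NK_1(\mathbb ZD_6)$. Weibel [W] showed that the first of these has exponent 2 or 4.

For a finite group $G$ of square-free order, $NK_0(\mathbb ZG)$ and $NK_1(\mathbb ZG)$ vanish (Harmon [H]), as do their twisted versions [JR]. Non-vanishing was known in special cases, including various abelian groups [Ma] and $C_4$, $D_2$, $D_4$ [W]. Recently Chinburg, Pappas and Taylor, with Morrow [CPT], proved that all these Nil groups have finite exponent, in every degree. I know of no earlier general lower bound for $NK_1(\mathbb ZG)$.

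### New results

For a line $\ell\subset\mathbb R^3$, let $\Gamma_\ell$ be its stabilizer and $F_\ell$ its pointwise stabilizer. Thus $F_\ell$ is $C_n$ or $D_n$ with $n\in\{1,2,3,4,6\}$.

**Theorem A.** *Let $\Gamma$ be any three-dimensional crystallographic group.*

1. *If some $F_\ell$ is isomorphic to $D_4$, then $Wh(\Gamma)\cong T_4$. If not, but some $|F_\ell|$ is divisible by 4, then $Wh(\Gamma)\cong T_2$. Otherwise $Wh(\Gamma)=0$.*
2. *$\widetilde K_0(\mathbb Z\Gamma)\cong Wh(\Gamma)\oplus X$, where*
$$X=\begin{cases}\mathbb Z&\Gamma=P6,\ P6mm,\ P6cc,\\ (\mathbb Z/2)^4&\Gamma=P6/m,\\ (\mathbb Z/2)^2&\Gamma=P6/mcc,\\ 0&\text{otherwise.}\end{cases}$$
3. *Let $r$ be the number of conjugacy classes of cyclic subgroups of order 6 in $\Gamma$. Then $K_{-1}(\mathbb Z\Gamma)\cong\mathbb Z^r$, except that $K_{-1}(\mathbb Z[P622])\cong\mathbb Z\oplus\mathbb Z/2$.*

The exception in (3) corrects the value $\mathbb Z$ given for $(D_6^+)_5=P622$ in the 2012 text of [FO].

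Applying these criteria to the site symmetries in [IT] gives the following lists, which are not used in the proofs. An invariant is zero for every group not listed under it.

| Invariant | Space group numbers |
|---|---|
| $Wh=T_4$ | 99, 107, 123, 129, 139, 221, 225, 229 |
| $Wh=T_2$ | 25, 35, 38, 42, 44, 47, 51, 59, 63, 65, 67, 69, 71, 74, 75, 79, 83, 85, 87, 89, 90, 97, 100–105, 108, 109, 111, 113, 115, 119, 121, 124–128, 130–132, 134, 136–138, 140, 141, 183, 187, 189, 191, 193, 194, 200, 202, 204, 207, 209, 211, 215–217, 222–224, 226, 227 |
| $r=1$ | 163, 165, 167, 168, 177, 183, 184, 222, 223, 226, 228, 230 |
| $r=2$ | 147, 148, 162, 164, 166, 200–206, 221, 224, 225, 227, 229 |
| $r=3$ | 188, 190, 193 |
| $r=4$ | 176, 189, 192, 194 |
| $r=6$ | 174, 187 |
| $r=7$ | 175, 191 |

The main input holds in every dimension. Let $\mathrm{Nil}_q(\Gamma)$ be the cokernel of the assembly map to $K_q(\mathbb Z\Gamma)$ for the family of finite subgroups. It is a direct summand of $\widetilde K_0(\mathbb Z\Gamma)$ for $q=0$, and of $Wh(\Gamma)$ for $q=1$.

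**Theorem B.** *Let $\Gamma$ be a finitely generated virtually abelian group, $p$ a prime, and $n\ge2$.*

1. *If $\Gamma$ has a subgroup of order $p^n$ with infinite centralizer, then $\mathrm{Nil}_0(\Gamma)$ contains $(\mathbb Z/p^{n-1})^{(\infty)}$ and $\mathrm{Nil}_1(\Gamma)$ contains $(\mathbb Z/p)^{(\infty)}$.*
2. *The following are equivalent: (a) $Wh(\Gamma)$ is finitely generated; (b) $\widetilde K_0(\mathbb Z\Gamma)$ is finitely generated; (c) every finite subgroup of $\Gamma$ with infinite centralizer has square-free order.*
3. *If $G$ is finite and $p^n$ divides $|G|$, then both $NK_0(\mathbb ZG)$ and $NK_1(\mathbb ZG)$ contain $(\mathbb Z/p^{n-1})^{(\infty)}$.*

In particular, $NK_1(\mathbb ZG)=0$ if and only if $|G|$ is square-free. In §6 we deduce that $NK_1(\mathbb ZD_6)\cong T_2$ and $NK_1(\mathbb ZD_4)\oplus T_2\cong T_4$. We do not determine whether $NK_1(\mathbb ZD_4)$ itself has summands $\mathbb Z/2$; this does not affect Theorem A.

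To prove Theorem B we detect classes in $\mathrm{Nil}_0$ with a logarithm. The first homology of a large cyclic quotient then produces classes in degree 1. A finiteness lemma, proved by trace methods, shows that enough of these survive in $\mathrm{Nil}_1$.

## 2. Tools

All K-theory is nonconnective. For families $\mathcal F\subset\mathcal G$ of subgroups of $\Gamma$, put
$$K_q(\Gamma;\mathcal G,\mathcal F)=H_q^\Gamma(E\mathcal G,E\mathcal F;\mathbf K_{\mathbb Z}),$$
and let $K(\Gamma;\mathcal G,\mathcal F)$ be the corresponding spectrum. We restrict families to subgroups without changing notation. Three formal facts will be used.

**(S1)** Filtering $E\mathcal G$ by skeleta gives a spectral sequence of Bredon homology groups
$$H_i^\Gamma\big(E\mathcal G;\ H\mapsto K_j(H;\mathrm{All},\mathcal F)\big)\Rightarrow K_{i+j}(\Gamma;\mathcal G,\mathcal F).$$

**(S2)** For any two families, $K(\Gamma;\mathcal G,\mathcal G\cap\mathcal F)\simeq K(\Gamma;\mathcal G\cup\mathcal F,\mathcal F)$. Indeed, $E(\mathcal G\cup\mathcal F)$ is the homotopy pushout of $E\mathcal G\leftarrow E(\mathcal G\cap\mathcal F)\to E\mathcal F$.

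**(S3)** If every member of $\mathcal G$ lies in a normal subgroup $\Gamma'$, there is a natural spectral sequence
$$H_i\big(\Gamma/\Gamma';K_j(\Gamma';\mathcal G,\mathcal F)\big)\Rightarrow K_{i+j}(\Gamma;\mathcal G,\mathcal F).$$
To obtain it, multiply both classifying spaces by $E(\Gamma/\Gamma')$ and filter that factor.

We quote the following results. In (K1) and (K5), $\Gamma$ is finitely generated and virtually abelian.

**(K1)** The Farrell–Jones conjecture holds for $\Gamma$ [Q], and assembly from finite subgroups is split injective [B]. So $\mathrm{Nil}_q(\Gamma)=K_q(\Gamma;\mathrm{VCyc},\mathrm{Fin})$.

**(K2)** Let $V=F\rtimes_\alpha\mathbb Z$ with $F$ finite. Then
$$\mathrm{Nil}_q(V)=NK_q(\mathbb ZF,\alpha)\oplus NK_q(\mathbb ZF,\alpha^{-1}).$$
The summands come from the monoid rings of the positive and negative halves of $V$; we call them $\mathrm{Nil}_q^\pm(V)$. If $V'\to D_\infty$ is onto with kernel $F$, and $V$ is the preimage of $\mathbb Z$, then $\mathrm{Nil}_q(V')\cong NK_q(\mathbb ZF,\alpha)$. Omitting all such groups $V'$ from a family of virtually cyclic subgroups does not change its K-homology [DQR].

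**(K3)** For $V$ as in (K2), $\mathrm{Nil}_q(V)$ vanishes for $q<0$ [FJ] and is torsion for all $q$ [KT]. It has finite exponent for $q=0$ ([CP]; see [CPT] for all $q$). It vanishes for $q\le1$ if $|F|$ is square-free [H, JR].

**(K4)** The Grothendieck ring of $\mathbb ZV$-modules that are finitely generated and free over $\mathbb Z$ acts on $\mathrm{Nil}_q(V)$ by tensor product. The action is compatible with induction and conjugation, and $\mathbb Z[V/H]$ acts as $\mathrm{ind}_H^V\mathrm{res}_H^V$. See [BL].

**(K5)** The Lück–Weiermann pushout [LW] gives
$$\mathrm{Nil}_q(\Gamma)=\bigoplus_{[C]}K_q(N[C];\mathcal G[C],\mathrm{Fin}).$$
The sum is over conjugacy classes of commensurability classes of infinite cyclic subgroups. Here $N[C]$ is the commensurator of $C$, and $\mathcal G[C]$ consists of its subgroups that are finite or commensurable with $C$.

Call an abelian $p$-group *small* if it has only finitely many elements of order $p$. These are the Artinian $p$-groups, so they are closed under subgroups, quotients and extensions.

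If $p^eX$ is not small, then $X$ contains $(\mathbb Z/p^{e+1})^{(\infty)}$. To see this, choose $p^e$-th roots of infinitely many independent elements of order $p$ in $p^eX$.

## 3. A finiteness lemma

Connolly and da Silva [CS] proved that $NK_0(\mathbb ZG)$ is finitely generated over the Verschiebung operators. Grunewald [G] showed that this fails for $NK_1$. The next lemma says that finiteness is restored if one takes the quotient by Verschiebung homotopically. That point of view comes from [AN], and the analysis of assembly in $THH$ follows [LRRV].

**Lemma 1.** *Let $V=F\rtimes_\alpha\mathbb Z$ with $F$ finite. Let $\mathcal P$ be the family of subgroups that do not surject onto $\mathbb Z$. Then $K_q(V;\mathrm{All},\mathcal P)_{(p)}$ is small for all $q$, and zero for $q<0$.*

*Proof.* By (K3) and (S1), the spectra $K(V;\mathcal P,\mathrm{Fin})$ and $K(V;\mathrm{All},\mathrm{Fin})$ are connective with torsion homotopy groups. Hence so is the cofiber $K(V;\mathrm{All},\mathcal P)$. It suffices to show that its mod $p$ homotopy groups are finite.

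Let $R$ be a ring whose additive group is finitely generated, with an automorphism $\alpha$. Let $E$ be one of $K$, $THH$, $TC$, or $K^{\rm inv}=\mathrm{fib}(K\to TC)$. Define $\Phi E(R)$ as the cofiber of the assembly map
$$\operatorname*{hocolim}_{\mathbb Z/d\mathbb Z,\ d\mathbb Z\ne\mathbb Z}E(R_\alpha[d\mathbb Z])\longrightarrow E(R_\alpha[\mathbb Z]).$$
Let $U$ be the classifying space of $\mathbb Z$ for its proper subgroups. Viewed as a $V$-space, $U$ is a model for $E\mathcal P$. Thus $K(V;\mathrm{All},\mathcal P)=\Phi K(\mathbb ZF)$.

*Claim: $\Phi TC(R)/p$ has finite homotopy groups.*

The cyclic bar construction splits, $S^1$-equivariantly, according to the total degree $m\in\mathbb Z$. Write $THH(R;\alpha^m)$ for $THH$ with coefficients in the bimodule $R$ twisted by $\alpha^m$. In degree $m$ the assembly map is
$$\big(U^{m\mathbb Z}_+\wedge THH(R;\alpha^m)\big)_{h\mathbb Z}\longrightarrow THH(R;\alpha^m)_{h\mathbb Z}.$$
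The fixed set $U^{m\mathbb Z}$ is contractible for $m\neq\pm1$ and empty for $m=\pm1$. So $Y=\Phi THH(R)$ is the part of $THH(R_\alpha[\mathbb Z])$ of degrees $\pm1$.

This part lies over the components $\pm1$ of the free loop space of $B\mathbb Z$. These components are free $S^1$-orbits, up to homotopy. Hence
$$Y\simeq S^1_+\wedge Y_0,\qquad Y_0=THH(R;\alpha)\vee THH(R;\alpha^{-1}),$$
with the induced circle action. It follows that $Y^{tC_p}=0$, and the Nikolaus–Scholze formula [NS] gives
$$TC(Y)/p\simeq Y^{hS^1}/p\simeq\Sigma Y_0/p.$$
The functor $TC/p$ commutes with all colimits of connective cyclotomic spectra [CMM, Theorem 2.7]. Therefore $\Phi TC(R)/p\simeq\Sigma Y_0/p$. The homotopy groups of $Y_0$ are finitely generated, because those of each smash power of $HR$ are. This proves the claim.

Call $(R,\alpha)$ *good* if $\Phi K(R)/p$ has finite homotopy groups. By the claim, this is equivalent to the same condition on $\Phi K^{\rm inv}(R)/p$. The functor $K^{\rm inv}$ is invariant under quotients by nilpotent ideals and takes Milnor squares to cartesian squares [LT, §3]. Twisted Laurent extension preserves both situations, so $\Phi K^{\rm inv}$ has the same two properties.

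If $R$ is regular, the twisted Bass–Heller–Swan theorem says that assembly from the trivial subgroup is an equivalence for each subgroup of $\mathbb Z$. By transitivity of assembly, $\Phi K(R)=0$. So regular rings are good. Finite rings are then good too, since their radicals are nilpotent and $\alpha$-invariant, with semisimple quotients.

Finally, let $M$ be maximal among the $\alpha$-invariant orders in $\mathbb QF$ that contain $\mathbb ZF$. For each prime $l$, the left order of the preimage of $\mathrm{rad}(M/lM)$ is $\alpha$-invariant, so it equals $M$. Thus $M$ is hereditary [R, §§39–40], and hence regular. The ideal $I=|F|M$ lies in $\mathbb ZF$. The rings $M$, $\mathbb ZF/I$ and $M/I$ are good, and they form a Milnor square with $\mathbb ZF$. So $\mathbb ZF$ is good. ∎

## 4. Detecting Swan modules

The next lemma is a power series version of the Oliver–Taylor logarithm and its classical application to Swan modules; see [O, T].

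**Lemma 2.** *Let $\Pi$ be a finite group, and view $NK_0(\mathbb Z\Pi)$ inside $K_0(\mathbb Z\Pi[s])$. There is a homomorphism*
$$\lambda:NK_0(\mathbb Z\Pi)\to s\,(\mathbb Q/\mathbb Z_{(p)})[[s]]$$
*that commutes with each substitution $s\mapsto s^m$. For every $p$-subgroup $P\le\Pi$ there is $x\in NK_0(\mathbb ZP)$ with*
$$\lambda(\mathrm{ind}_P^\Pi x)=\pm\frac p{|P|}\,s+O(s^2).$$

*Proof.* Map the cofiber of $K(\mathbb Z\Pi[s],s)\to K(\mathbb Q\Pi[s],s)$ to the corresponding cofiber for power series, and take $\pi_1$. We have $NK_*(\mathbb Q\Pi)=0$ and $K_0(\mathbb Z\Pi[[s]],s)=0$, so we obtain a natural map
$$\delta:NK_0(\mathbb Z\Pi)\to\operatorname{coker}\big(K_1(\mathbb Z\Pi[[s]],s)\to K_1(\mathbb Q\Pi[[s]],s)\big).$$
Suppose a projective module has bases over $\mathbb Z\Pi[[s]]$ and over $\mathbb Q\Pi[s]$ that agree modulo $s$. Then $\delta$ of its reduced class is, up to sign, the class of the transition matrix.

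The trace of the logarithm is a homomorphism
$$K_1(\mathbb Q\Pi[[s]],s)\to s\,\mathbb Q[\mathrm{Conj}\,\Pi][[s]].$$
Compose it with $1-\Psi/p$, where $\Psi(gs^m)=g^ps^{pm}$. The composite sends $1-gs^m$ to $-\sum_{p\nmid i}g^is^{mi}/i$, which is $p$-integral.

By row reduction, every class in $K_1(\mathbb Z\Pi[[s]],s)$ is represented by a unit congruent to 1 modulo $s$. Such a unit is an $s$-adically convergent product of factors $(1-gs^m)^{\pm1}$. So every such class has $p$-integral image. Taking the coefficient of the identity conjugacy class, modulo $\mathbb Z_{(p)}$, defines $\lambda$. Every step commutes with $s\mapsto s^m$.

Put $u=1+ps$, $\sigma=\sum_{g\in P}g$ and $e=\sigma/|P|$. Let $J=(u,\sigma)\subset\mathbb ZP[s]$. After inverting $u$, this ideal is free on $1$. After inverting $p$, it is free on $e+u(1-e)$. Since $u$ and $p$ are comaximal, $J$ is projective, and $x=[J]-[\mathbb ZP[s]]$ lies in $NK_0(\mathbb ZP)$.

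The transition element is $e+u(1-e)=u(1-e+ue)^{-1}$. The factor $u$ is integral, and
$$\log(1-e+ue)=e\log u=pes+O(s^2).$$
The term involving $\Psi$ is $O(s^2)$, and the identity coefficient of $e$ is $1/|P|$. ∎

## 5. Proof of Theorem B

### Setup

Until the proof of part (2), all K-groups are localized at $p$. Let $L\trianglelefteq\Gamma$ be free abelian of finite index, and put $\Pi=\Gamma/L$. Let $P$ have order $p^n$ and infinite centralizer. Choose $1\ne t\in L$ centralizing $P$.

The commensurator of $\langle t\rangle$ is $N=\{g:gtg^{-1}=t^{\pm1}\}$. Let $N^+\le N$ be the centralizer of $t$. Compose the transfer $N^+\to L$ with pairing against $t$, using a $\Pi$-invariant integral inner product on $L$. After rescaling, this gives a surjection
$$w:N^+\to\mathbb Z,\qquad a:=w(t)>0.$$
Conjugation by an element of $N\setminus N^+$ changes $w$ to $-w$.

Let $\mathcal V$ be the family of subgroups of $N^+$ with finite image in $N^+/\langle t\rangle$. This quotient is finitely generated and virtually abelian, so $E\mathcal V$ has a cocompact model as an $N^+$-space. By (K5) and (K2),
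$$W_q:=K_q(N;\mathcal V,\mathrm{Fin})$$
is a direct summand of $\mathrm{Nil}_q(\Gamma)$.

For $H\in\mathcal V$, the group $H\cap\ker w$ is finite. Define the *level* of $H$ to be the integer $m\ge0$ with $w(H)=m\mathbb Z$. Let $S$ be the set of positive integers that divide $ap^j$ for some $j$. Let $\mathcal F\subset\mathcal V$ be the family of subgroups whose level is not in $S$. It contains the finite subgroups.

For $k\ge0$, put $N_k=w^{-1}(p^k\mathbb Z)$. Let $\mathcal V_k$ consist of the members of $\mathcal V$ that lie in $N_k$, and let $\mathcal F_k=\mathcal F\cap\mathcal V_k$. Write
$$\Delta=N/N_k,\qquad C=N^+/N_k\cong\mathbb Z/p^k.$$

When $N\ne N^+$, the families $\mathcal V$ and $\mathcal V_k$ need not contain all finite subgroups of $N$. In this section "Fin" therefore means the family of finite subgroups of $N^+$. Adjoining the other finite subgroups of $N$ to both families does not change $W_q$, by (S2), so (K5) applies as stated.

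### Step 1. The map $K_1(N;\mathcal V_k,\mathcal F_k)\to K_1(N;\mathcal V,\mathcal F)$ has small kernel

By (S2) and the long exact sequence, it suffices to show that $K_2(N;\mathcal V,\mathcal V_k\cup\mathcal F)$ is small.

The levels missing from $\mathcal V_k\cup\mathcal F$ are the $m\in S$ with $p^k\nmid m$. There are finitely many. Adjoin them one at a time, in decreasing order. By (S2), the relative term for the step that adjoins $m$ is $K(N;\mathcal U,\mathcal U')$. Here $\mathcal U$ consists of the members of $\mathcal V$ in $N'=w^{-1}(m\mathbb Z)$, and $\mathcal U'\subset\mathcal U$ consists of those whose level is not $m$.

Apply (S1) to $K(N';\mathcal U,\mathcal U')$, using a cocompact model for $E\mathcal U$. The coefficient at $H$ is zero unless $H$ has level $m$. In that case it is one of the groups in Lemma 1. So the groups $K_j(N';\mathcal U,\mathcal U')$ are small, and they vanish for $j<0$. Since $N/N'$ is finite, (S3) gives the same conclusion for $N$.

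### Step 2. Large groups in degree zero

Put
$$A=K_0(N_k;\mathcal V_k,\mathrm{Fin}),\qquad \bar A=K_0(N_k;\mathcal V_k,\mathcal F_k).$$
By (S1) and (K3), the corresponding spectra are connective. The group $A$ is the colimit of the groups $\mathrm{Nil}_0(H)$, $H\in\mathcal V_k$, under inclusion and $N_k$-conjugation. The group $\bar A$ is its quotient by the images of those with $H\in\mathcal F_k$.

The sign of $w$ gives decompositions $A=A^+\oplus A^-$ and $\bar A=\bar A^+\oplus\bar A^-$. They are preserved by $C$, and elements of $\Delta\setminus C$ interchange the summands.

The finite subgroups of $\Gamma$ have bounded order, so $\mathcal V$ contains only finitely many isomorphism types of groups. By (K3), **the exponent of $A$ is bounded independently of $k$.**

We claim that
$$p^{n-2}\bar A^+\text{ is infinite, for every }k.\tag{1}$$

The homomorphism $N_k\to\Pi\times\mathbb Z$, $g\mapsto(gL,w(g))$, is injective on each member of $\mathcal V_k$. It induces a map $A^+\to NK_0(\mathbb Z\Pi)$. Apply $\lambda$ and retain only the terms $s^m$ with $m\in S$.

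A subgroup of level $m>0$ maps into $\Pi\times m\mathbb Z$, so it contributes a series in $s^m$. If $m\notin S$, then no multiple of $m$ lies in $S$. Our map therefore factors through $\bar A^+$.

For $j\ge k$, let $x_j\in\bar A^+$ be the image of the class $x$ of Lemma 2, placed in the subgroup $P\times\langle t^{p^j}\rangle$. The series attached to $p^{n-2}x_j$ has lowest term $\pm p^{-1}s^{ap^j}$. These series are distinct, which proves (1).

For $k=0$, (S3) gives $W_0=H_0(\Delta;A)$, which has $A^+$ as a summand. By (1) and the exponent bound, $p^{n-2}W_0$ is not small. This proves the assertions about $\mathrm{Nil}_0$ and $NK_0$.

### Step 3. The map $H_1(\Delta;A)\to H_1(\Delta;\bar A)$ is onto

For $d$ prime to $p$, let $N^+$ act on $\mathbb Z/d$ by translation through $w$. By (K4),
$$\varepsilon_d=d^{-1}\big[\mathbb Z[\mathbb Z/d]\big]$$
acts on each $\mathrm{Nil}_0(H)$, and hence on $A$. These operators commute. They are idempotent because $\mathbb Z/d\times\mathbb Z/d$ is a union of $d$ copies of $\mathbb Z/d$. They are $\Delta$-equivariant because replacing $w$ by $-w$ gives an isomorphic permutation module.

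If $d$ divides the level of $H$, then $\varepsilon_d$ is the identity on $\mathrm{Nil}_0(H)$. For any $H$, the image of $\varepsilon_d$ is induced from $H\cap w^{-1}(d\mathbb Z)$. A positive integer lies outside $S$ exactly when it has a divisor $d$ with $p\nmid d$ and $d\nmid a$. Therefore
$$\bar A=A\Big/\sum_{p\nmid d,\ d\nmid a}\varepsilon_dA .$$
This is the localization of $A$ at the idempotents $1-\varepsilon_d$. Localization commutes with group homology, and a localization map at idempotents is surjective. This proves Step 3.

### Step 4. Passage to degree one

The element $t$ is central in $N^+$, so it acts trivially on $A$. The order of its image in $C$ tends to infinity with $k$, while the exponent of $A$ stays bounded. Fix $k$ so large that the norm element of $C$ annihilates $A$. Since $C$ is cyclic,
$$H_1(C;\bar A^+)\cong(\bar A^+)^C/\mathrm{Norm}(\bar A^+)=(\bar A^+)^C.$$
If $\Delta=C$, this is a summand of $H_1(\Delta;\bar A)$. Otherwise it is all of $H_1(\Delta;\bar A)$, by Shapiro's lemma.

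By connectivity, the edge maps of (S3) are surjective. They give a commutative diagram
$$\begin{array}{ccccc}
K_1(N;\mathcal V_k,\mathrm{Fin})&\xrightarrow{f}&K_1(N;\mathcal V_k,\mathcal F_k)&\xrightarrow{g}&K_1(N;\mathcal V,\mathcal F)\\
\downarrow&&\downarrow\\
H_1(\Delta;A)&\longrightarrow&H_1(\Delta;\bar A).
\end{array}$$
By Step 3, $\operatorname{im}f$ surjects onto $(\bar A^+)^C$. By Step 1, $\ker g$ is small. The composite $gf$ factors through $W_1$. Consequently, for every $e\ge0$,
$$p^eW_1\text{ is small}\ \Longrightarrow\ p^e(\bar A^+)^C\text{ is small, hence finite.}\tag{2}$$

By (1) and the exponent bound, the subgroup of $\bar A^+$ killed by $p$ is infinite. If $c$ generates $C$, then $1-c$ is nilpotent on this subgroup, so its kernel is infinite. Taking $e=0$ in (2) shows that $W_1$ is not small. This proves part (1).

For part (3), take $\Gamma=G\times\langle t\rangle$ and $L=\langle t\rangle$. Then $W_1=NK_1(\mathbb ZG)^2$. The group $C$ is generated by $t$, so it acts trivially on $\bar A^+$. By (1) and (2), $p^{n-2}W_1$ is not small. Hence neither is $p^{n-2}NK_1(\mathbb ZG)$.

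For part (2), each of (a) and (b) implies (c), by part (1). Conversely, assume (c). The maximal finite normal subgroup of an infinite virtually cyclic subgroup has infinite centralizer, so it has square-free order. Then (K1)–(K3) and (S1) give $\mathrm{Nil}_q(\Gamma)=0$ for $q\le1$. The remaining summand of $K_q(\mathbb Z\Gamma)$ is finitely generated. Indeed, $\Gamma$ has a cocompact classifying space for proper actions, and $K_q(\mathbb ZF)$ is finitely generated for finite $F$ and $q\le1$. ∎

## 6. Proof of Theorem A

Let $Wh_q$ denote $Wh$ for $q=1$, $\widetilde K_0$ for $q=0$, and $K_q$ for $q<0$. For $q\le1$ we have $Wh_q(\Gamma)=K_q(\Gamma;\mathrm{All},1)$. So (K1) gives
$$Wh_q(\Gamma)\cong K_q(\Gamma;\mathrm{Fin},1)\oplus\mathrm{Nil}_q(\Gamma).\tag{3}$$
Let $L$ be the translation lattice of $\Gamma$.

### 6.1. The Nil part

We recall why the splitting formula of [AO, FO] holds. For $1\ne t\in L$, the plane of lines parallel to $t$ is a model for $E\mathcal G[\langle t\rangle]$. A line $\ell$ in a cell of positive dimension has $|F_\ell|\le2$, because $F_\ell$ fixes a strip pointwise. So (K5), (S1) and (K3) give
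$$\mathrm{Nil}_q(\Gamma)=\bigoplus_\ell\mathrm{Nil}_q(\Gamma_\ell)\qquad(q\le1).\tag{4}$$
The sum is over the orbits of lines with $F_\ell\in\{C_4,D_2,D_4,D_6\}$. Such lines are rotation axes, hence parallel to lattice vectors.

**Lemma 3.** *Let $q\in\{0,1\}$. If $F_\ell$ is $C_4$, $D_2$ or $D_6$, then $\mathrm{Nil}_q(\Gamma_\ell)\cong T_2$. If $F_\ell=D_4$, then $\mathrm{Nil}_q(\Gamma_\ell)\oplus T_2\cong T_4$.*

*Proof.* Let $F=F_\ell$, and let $V=F\rtimes_\alpha\mathbb Z$ be the subgroup of $\Gamma_\ell$ that preserves the orientation of $\ell$. By (K2), any exponent bound for $\mathrm{Nil}_q(V)$ also holds for $\mathrm{Nil}_q(\Gamma_\ell)$.

Suppose $F=C_4$. The square $\mathbb ZC_4=\mathbb ZC_2\times_{\mathbb F_2C_2}\mathbb Z[i]$ is $\alpha$-equivariant, and $\alpha$ is trivial on $\mathbb ZC_2$ and $\mathbb F_2C_2$. Both maps to $\mathbb F_2C_2$ are onto, so Milnor's Mayer–Vietoris sequence extends to $K_2$. The ring $\mathbb Z[i]$ is regular and $NK_q(\mathbb ZC_2)=0$. Hence
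$$NK_q(\mathbb ZC_4,\alpha)\cong\operatorname{coker}\big(NK_{q+1}(\mathbb ZC_2)\to NK_{q+1}(\mathbb F_2C_2)\big).$$
This is independent of $\alpha$, and it is killed by 2 by [W].

Suppose $F$ is dihedral. Taking linear parts maps $V$ onto a dihedral group $D=D_m\subset O(2)$, injectively on $F$. Let $D$ act on $S^2$ as the rotation group of a bipyramid. There are three vertex orbits, with stabilizers $C_m$, $C_2$ and $C_2'$, three free orbits of edges and two free orbits of faces. The Euler characteristic gives, in the ring of (K4),
$$2=\mathbb Z[D/C_m]+\mathbb Z[D/C_2]+\mathbb Z[D/C_2']-\mathbb Z[D].$$
Thus $2\,\mathrm{Nil}_q(V)$ is contained in the sum of the images of Nil groups of subgroups $F'\rtimes\mathbb Z$, with $F'\le F$ cyclic. For $F=D_2$ or $D_6$ these groups vanish by (K3). For $F=D_4$ they are killed by 2.

So $\mathrm{Nil}_q(\Gamma_\ell)$ is killed by 2 if $F\ne D_4$, and by 4 if $F=D_4$. It is countable, and it is infinite by Theorem B(1) applied to $\Gamma_\ell$. This proves the first assertion.

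If $F=D_4$, the crystallographic restriction forces $D=D_4$, so $V=D_4\times\mathbb Z$. By (K2) and Theorem B(3), $\mathrm{Nil}_q(\Gamma_\ell)$ contains $(\mathbb Z/4)^{(\infty)}$. An abelian group of finite exponent is a direct sum of cyclic groups, so the second assertion follows. ∎

Applied to $D_6\times\mathbb Z\le P6mm$ and $D_4\times\mathbb Z\le P4mm$, the lemma gives the statements about $NK_1$ in the introduction.

Suppose now that $F_\ell=D_4$. Then $L\cap\ell^\perp$ is a square lattice, with an orthogonal basis $e_1,e_2$. The line $\ell'=\ell+e_1/2$ is fixed by two perpendicular reflections in $\Gamma$. It is not a fourfold axis, since otherwise $(e_1\pm e_2)/2$ would lie in $L$. So $F_{\ell'}=D_2$, and (4) also contains a summand $T_2$.

Therefore $\mathrm{Nil}_0(\Gamma)$ and $\mathrm{Nil}_1(\Gamma)$ are both isomorphic to the group named in Theorem A(1). In negative degrees the Nil groups vanish.

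### 6.2. The finite part

We use the following known values for the 32 point groups $F$, collected in [FO, §7.1].

- $Wh(F)=0$, and $K_q(\mathbb ZF)=0$ for $q\le-2$.
- $\widetilde K_0(\mathbb ZF)$ is $\mathbb Z/2$ for $mmm$, $4/m$ and $m\bar3$. It is $\mathbb Z/4$ for $4/mmm$ and $m\bar3m$, and $(\mathbb Z/2)^2$ for $6/m$ and $6/mmm$. Otherwise it is zero.
- $K_{-1}(\mathbb ZF)$ is free abelian. Its rank $c(F)$ equals the number of conjugacy classes of cyclic subgroups of order 6.

**Lemma 4.** *The map $K_{-1}(\mathbb ZC_6)\to K_{-1}(\mathbb ZD_6)$ is multiplication by 2 on $\mathbb Z$, for suitable generators. Inversion of $C_6$ acts trivially on $K_{-1}(\mathbb ZC_6)$.*

*Proof.* For $F=C_6$ or $D_6$, Carter's exact sequence [C], which is natural for induction, reads
$$K_0(\mathbb QF)\oplus K_0(\mathbb Z_2F)\oplus K_0(\mathbb Z_3F)\to K_0(\mathbb Q_2F)\oplus K_0(\mathbb Q_3F)\to K_{-1}(\mathbb ZF)\to0.$$
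Let $g$ generate $C_6$, and send a pair of characters $(\chi_2,\chi_3)$ to $\chi_2(g)-\chi_3(g)$. This is an integer, because neither $\mathbb Q_2$ nor $\mathbb Q_3$ contains a primitive cube root of unity. The map kills the diagonal image of $K_0(\mathbb QF)$. It also kills the characters of projective modules, because $g$ is both 2-singular and 3-singular.

We obtain a surjection $K_{-1}(\mathbb ZF)\to\mathbb Z$, which must be an isomorphism. Finally, $\chi(g^{-1})=\chi(g)$, so $(\mathrm{ind}\,\chi)(g)=\chi(g)+\chi(g^{-1})=2\chi(g)$. ∎

Apply (S1) to $K(\Gamma;\mathrm{Fin},1)$, using a $\Gamma$-CW structure on $\mathbb R^3$. Cells of dimension at least 2 have stabilizers of order at most 2 and contribute nothing. Edges contribute only through $K_{-1}$, and only if they lie on a sixfold rotation axis. Let
$$\partial:\bigoplus_{\text{edge orbits}}K_{-1}(\mathbb Z\Gamma_e)\to\bigoplus_{\text{vertex orbits}}K_{-1}(\mathbb Z\Gamma_v)$$
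be the boundary map. Its kernel is free, so
$$K_q(\Gamma;\mathrm{Fin},1)\cong\begin{cases}0&q=1,\\ \ker\partial\oplus\bigoplus_v\widetilde K_0(\mathbb Z\Gamma_v)&q=0,\\ \operatorname{coker}\partial&q=-1.\end{cases}\tag{5}$$
Together with (3) and §6.1, this proves Theorem A(1).

If there is no sixfold axis, the source of $\partial$ is zero. Otherwise let $\ell$ be such an axis, and let $\rho$ be the rotation about it through $\pi/3$. A point group has at most one sixfold direction, so all sixfold axes are parallel to $\ell$.

For $v\perp\ell$, the corresponding rotation about $\ell+v$ differs from $\rho$ by the translation $(1-\rho)v=\rho^{-1}v$. It therefore lies in $\Gamma$ exactly when $v\in L_0=L\cap\ell^\perp$. Thus $L_0$ permutes the sixfold axes simply transitively, and $\Gamma=L_0\rtimes\Gamma_\ell$.

The quotient $\Gamma_\ell\backslash\ell$ is a circle or an interval. At an endpoint, the stabilizer is a point group that contains $F_\ell$ with index 2 and reverses $\ell$. This leaves seven cases. The last two columns below describe $\partial$ on this circle or interval.

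| $\Gamma$ | $\Gamma_\ell$ | kernel | cokernel |
|---|---|---|---|
| $P6$ | $C_6\times\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ |
| $P6cc$ | $C_6\rtimes_{-1}\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ |
| $P6mm$ | $D_6\times\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ |
| $P6/m$ | $(C_6\times C_2)*_{C_6}(C_6\times C_2)$ | 0 | $\mathbb Z^5$ |
| $P6/mcc$ | $(C_6\times C_2)*_{C_6}D_6$ | 0 | $\mathbb Z^3$ |
| $P6/mmm$ | $(D_6\times C_2)*_{D_6}(D_6\times C_2)$ | 0 | $\mathbb Z^5$ |
| $P622$ | $D_6*_{C_6}D_6$ | 0 | $\mathbb Z\oplus\mathbb Z/2$ |

In the first three rows the monodromy is trivial, by Lemma 4. In the next three rows $F_\ell$ is a retract of an endpoint group, so $\partial$ is split injective. In the last row Lemma 4 gives $\partial(1)=(2,-2)$. Every vertex orbit off the sixfold axes adds a free summand of rank $c(\Gamma_v)$ to the cokernel.

It remains to identify the rank of $\operatorname{coker}\partial$. A cyclic group of order 6 that reverses orientation has a unique fixed point. So the $\Gamma$-conjugacy classes of such groups are counted by summing their $\Gamma_v$-conjugacy classes over the vertex orbits. The rotation groups $C_6$ form one further class if there is a sixfold axis. In each row of the table, the rank of the cokernel is one plus the number of orientation-reversing classes at the endpoints. Hence the total rank is $r$. This proves Theorem A(3).

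Finally, consider the finite group $\bigoplus_v\widetilde K_0(\mathbb Z\Gamma_v)$ in (5). The groups $4/mmm$ and $m\bar3m$ contain a $D_4$ that fixes a line, so their contributions are absorbed by $\mathrm{Nil}_0(\Gamma)\cong T_4$. The groups $mmm$, $4/m$, $m\bar3$ and $6/mmm$ contain a group of order 4 that fixes a line, so their contributions are absorbed by a summand $T_2$.

The group $6/m=C_6\times C_2$ occurs only on a sixfold axis. By the table, it occurs twice in $P6/m$, once in $P6/mcc$, and nowhere else. Since $\mathrm{Nil}_0(\Gamma)\cong Wh(\Gamma)$, equations (3) and (5) and the kernel column give Theorem A(2). ∎
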